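\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}

\begin{document}
\title{Faster Approximation Schemes for Campaign Management}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shift bribery, in which a campaign manager pays voters to rank a
preferred candidate higher and seeks the cheapest way to make this candidate
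win. For scoring rules, Elkind and Faliszewski gave a $2$-approximation
algorithm, and Faliszewski, Manurangsi, and Sornat gave an approximation scheme
whose running time has exponent $O(1/\eps^2)$. We give a
$(1+\eps)$-approximation algorithm for $n$ possibly weighted voters that runs in
time $O_\eps(n^{\lfloor 1/\eps\rfloor})$ times a fixed polynomial in the input
size. We then prove, with no complexity assumption, that for unweighted voters
and $\frac1{k+1}<\eps<\frac1k$ the best possible exponent of $n$ is exactly that
of $k$-\textsc{set-cover}. We also show that in polynomial time one can come
within twice the largest single payment of the optimum.
\end{abstract}

\section{Introduction}\label{sec:intro}

A candidate who trails in an election can try to catch up by persuading voters
to rank her somewhat higher. Persuasion has a price, which depends on the voter
and on the size of the change, so her campaign manager must decide where the
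money should go. Elkind, Faliszewski, and Slinko~\cite{EFS} formalized this task
as \emph{shift bribery}. They proved it NP-hard for the Borda rule and gave a
$2$-approximation algorithm for that rule. Elkind and Faliszewski~\cite{EF}
obtained the ratio $2$ for all scoring rules, even with weighted voters.

The strongest subsequent result that we know of is the polynomial-time
approximation scheme of Faliszewski, Manurangsi, and Sornat~\cite{FMS}. For $n$
voters and $m$ candidates, it achieves the ratio $1+\eps$ in time
$(nm)^{O(1/\eps^2)}$ times a polynomial in the input size. They also give faster
schemes for Borda with unit prices. For general prices, the parameterized
hardness results of Bredereck et al.~\cite{BCFNN} show that the exponent must
grow with $1/\eps$, unless $\mathrm{FPT}=\mathrm{W}[1]$. This leaves open how
fast it has to grow.

Our main result is a $(1+\eps)$-approximation algorithm for all scoring rules
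and weighted voters whose running time is $O_\eps(n^{\lfloor1/\eps\rfloor})$
times a fixed polynomial in the input size (Theorem~\ref{thm:main}). The proof
exploits the fact that a point gained by the preferred candidate counts against
all opponents at once. We round a linear program so that each opponent's score
is off by at most what a single voter can contribute, and we cover all of these
errors with one additional purchase. A by-product is a polynomial-time algorithm
that exceeds the optimum by less than twice the largest payment in an optimal
solution (Corollary~\ref{cor:additive}).

We then show that $\lfloor 1/\eps\rfloor$ is the right parameter. Let
$\frac1{k+1}<\eps<\frac1k$. Up to factors polynomial in $m$, in $\log n$, and in
the length of the numbers, approximating unweighted shift bribery within
$1+\eps$ takes the same time as finding $k$ out of $n$ sets that cover a small
universe (Theorem~\ref{thm:equiv}). In particular, every ratio above $3/2$ can
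be reached in time nearly linear in $n$. The set cover problem in question is
also known as $k$-\textsc{orthogonal-vectors}, and its exponent is $k$ under the
Strong Exponential Time Hypothesis~\cite{PW}. We do not assume this hypothesis,
since refutations of it have recently been claimed (see~\cite{BKW}). Our
equivalence holds whatever the true exponent is. It is modeled on the
equivalence between two-dimensional knapsack and $k$-\textsc{sum} due to
Bringmann, Kulik, and W\k{e}grzycki~\cite{BKW}.

Several of our tools come from earlier work. The observation that extra points
for the preferred candidate can replace points lost by the opponents underlies
both~\cite{EF} and~\cite{FMS}. The latter paper introduced linear programming
for this problem, and used the fact that only a few opponents can lose many
points. Our rounding follows the method of Beck and Fiala~\cite{BF}, with a
counting argument of Kir\'aly, Lau, and Singh~\cite{KLS}. We also use
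enumeration of the most expensive items~\cite{FC}, color coding~\cite{AYZ,NSS},
and approximate Pareto sets~\cite{PY}.

We close with open problems. In the appendix we answer a question
from~\cite{EF} by showing that the single-pass variant of their algorithm is a
$2$-approximation.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$. Inequalities and maxima of vectors are taken
coordinatewise.

\medskip\noindent\textbf{Elections and Scoring Rules.}\quad
An election has a set $C$ of $m$ candidates and a set $[n]$ of voters, each of
whom ranks all candidates. Voter $i$ has a \emph{scoring vector}
$\alpha^i_1\ge\dots\ge\alpha^i_m$ of nonnegative integers, and gives
$\alpha^i_j$ points to the candidate she ranks $j$-th. All candidates with the
highest total score win. In an \emph{unweighted} election all voters use the
same vector $\alpha$; for Borda it is $(m-1,\dots,1,0)$. A voter of weight $w$
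uses $w\alpha$. Scoring vectors are part of the input. Unless we say otherwise,
they may differ arbitrarily between voters.

\medskip\noindent\textbf{The Shift Bribery Problem.}\quad
We use the model of~\cite{EFS,EF}.

\begin{definition}
An instance $I$ of \textsc{shift-bribery} consists of an election, a preferred
candidate $p$, and a nondecreasing integer price function $\pi^i$ with
$\pi^i(0)=0$ for each voter $i$. A \emph{shift-action} $\vt=(t_1,\dots,t_n)$
moves $p$ up by $t_i$ positions in the $i$-th vote, where $t_i$ is at most the
number of candidates above $p$ in that vote. Its cost is
$\Pi(\vt)=\sum_i\pi^i(t_i)$, and it is \emph{successful} if $p$ wins afterwards.
The least cost of a successful shift-action is denoted by $\opt$.
\end{definition}

We write $|I|$ for the size of the input, and $L$ for the largest number of bits
in a price or in an entry of a scoring vector. For $b\ge0$, let $\sigma^i(b)$ be
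the largest shift that voter $i$ sells for at most $b$. The case $\opt=0$ is
recognized by testing $(\sigma^i(0))_{i\in[n]}$, so we assume $\opt>0$.

\medskip\noindent\textbf{Gains and Losses.}\quad
Suppose that $p$ is shifted by $j$ positions in the $i$-th vote. Let $a^i_c(j)$
be the number of points that an opponent $c\ne p$ loses, and let $g^i(j)$ be the
number of points that $p$ gains. The vector $a^i(j)$ is nonnegative and
nondecreasing in $j$. Since the total number of points does not change,
\[
  g^i(j)=\sum_{c\ne p}a^i_c(j).
\]
Put $f^i_c=g^i+a^i_c$. For a shift-action $\vt$, we denote the sums over all
voters by $a_c(\vt)$, $g(\vt)$, and $f_c(\vt)$. If $d_c$ is the initial lead of
$c$ over $p$, then $\vt$ is successful if and only if $f_c(\vt)\ge d_c$ for all
$c\neq p$.

A \emph{fractional action} $x$ gives each voter $i$ a probability distribution
$x^i$ over her shifts. We extend $\Pi$, $a$, $g$, and $f$ to fractional actions
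by taking expectations. We say that $x'$ \emph{dominates} $x$ if
$f(x')\ge f(x)$.

\medskip\noindent\textbf{Guessing.}\quad
To \emph{guess} a value is to try all possibilities. Runs that break down or end
in an unsuccessful action are dropped, and the cheapest remaining output is
returned. It therefore suffices to analyze the run in which all guesses are
correct.

Both of our approximation schemes use the following setup. For a fixed
$\eps\in(0,1]$, let
\[
  k=\lfloor 1/\eps\rfloor,\qquad \theta=\frac1{k+1}<\eps,\qquad
  q=\left\lceil\frac{8k+10}{\eps-\theta}\right\rceil .
\]
We guess the power of two $B$ with $\opt\le B<2\,\opt$, for which there are
$O(L+\log n)$ possibilities, and we set $\tau=B/q$. Then
\begin{equation}\label{eq:tau}
  (4k+5)\tau\le(\eps-\theta)\opt \qquad\text{and}\qquad \tau\le\theta\,\opt .
\end{equation}
Fix an optimal shift-action $\vt$. Call voter $i$ \emph{large} if
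$\pi^i(t_i)>\tau$, and \emph{heavy} if $\pi^i(t_i)>\theta\,\opt$. There are
fewer than $q$ large voters. The set $H$ of heavy voters has at most $k$
members, and all of them are large.

Finally, for constant $q$ one can construct, in time $O(n\log n)$, a family of
$O(\log n)$ \emph{colorings} $[n]\to[q^2]$ such that every set of at most $q^2$
voters receives distinct colors under one of them~\cite{NSS}. We can thus guess
a coloring that is injective on such a set.

\section{Scoring Rules}\label{sec:scoring}

This section proves our main result.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is a deterministic algorithm that, given an
instance $I$ of \textsc{shift-bribery} with arbitrary scoring vectors, finds a
successful shift-action of cost at most $(1+\eps)\opt$ in time
$O_\eps(n^{\lfloor1/\eps\rfloor})\cdot\poly(|I|)$. The polynomial does not
depend on $\eps$.
\end{theorem}

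The proof has three steps. We first round an arbitrary fractional action at the
price of two extra payments (Proposition~\ref{prop:two}). We then show that one
extra payment suffices when the fractional action buys one unit from each of
several groups of voters (Proposition~\ref{prop:one}). Finally, we apply the
first result to the cheap shifts and the second to the expensive ones.

The rounding arguments use only three facts: each voter has a linearly ordered
list of options, her prices and loss vectors are rational and nondecreasing
along this list, and each gain is the sum of the corresponding losses. We may
therefore delete or repeat options, and multiply all data of a voter by a
positive rational number.

For a fractional action $x$, let $\lo_i(x)$ and $\hi_i(x)$ be the lowest and the
highest option in the support of $x^i$. They form integral actions $\lo(x)$ and
$\hi(x)$. Voter $i$ is \emph{fractional} if these two options differ. Define
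\begin{align*}
  R(x)&=\max_i\bigl(g^i(\hi_i(x))-g^i(\lo_i(x))\bigr),\\
  \mu(x)&=\sum_i\bigl(1-x^i(\lo_i(x))\bigr),\\
  \rho_c(x)&=a_c(x)-a_c(\lo(x)).
\end{align*}
The \emph{risk} $\rho_c(x)$ is the largest amount by which $a_c$ can drop if we
round within the support of $x$. Since gains are sums of losses,
\begin{equation}\label{eq:risk}
  \sum_{c\neq p}\rho_c(x)=g(x)-g(\lo(x))\le R(x)\,\mu(x).
\end{equation}

We start with two lemmas that both propositions need. The first one builds a
reserve of points for $p$.

\begin{lemma}\label{lem:reserve}
Given $x$, we can compute in polynomial time a fractional action $x'$ that
arises from $x$ by moving a total probability of at most $1$ from lower to
higher options within the support of $x$, and has the following property. Either
$x'$ is integral, or the total probability moved is exactly $1$ and
$g(x')\ge g(x)+R(x')$.
\end{lemma}

\begin{proof}
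While some voter is fractional and less than $1$ has been moved, choose a
fractional voter with the largest value of $g^i(\hi_i)-g^i(\lo_i)$. Move
probability from $\lo_i$ to $\hi_i$ until none is left on $\lo_i$ or the total
reaches $1$. Every step but the last shrinks a support, so there are
polynomially many steps. The value of $R$ never increases. Hence $g$ grows at a
rate of at least $R(x')$ per unit of probability moved.
\end{proof}

Note that $a(x')\ge a(x)$, so $x'$ dominates $x$. Suppose that $x'$ is not
integral, and let $Q$ be an explicit system of rational linear constraints
satisfied by $x'$. Procedure \textsc{Relax}, shown in Figure~\ref{fig:relax},
repeatedly drops the constraint of an opponent whose risk is covered by the
reserve.

\begin{figure}[ht]
\begin{tabbing}
123\=123\=123\=123\=\kill
\>\textbf{procedure} \textsc{Relax}$(x',Q)$\\
\>\>$A:=C\setminus\{p\}$; \ $\Sigma:=\supp(x')$;\\
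\>\>\textbf{loop}\\
\>\>\>find a vertex $z$ that maximizes $g$ over the fractional actions with\\
\>\>\>\>$z\in Q$, \ $\supp(z)\subseteq\Sigma$, \ and $a_c(z)\ge a_c(x')$ for all $c\in A$;\\
\>\>\>\textbf{if} $\rho_c(z)>R(x')$ for all $c\in A$ \textbf{then return} $(z,A)$;\\
\>\>\>remove from $A$ one $c$ with $\rho_c(z)\le R(x')$; \ $\Sigma:=\supp(z)$;
\end{tabbing}
\caption{Procedure \textsc{Relax}.}\label{fig:relax}
\end{figure}

\begin{lemma}\label{lem:relax}
\textsc{Relax} runs in polynomial time. Its output $(z,A)$ has the following
properties.
\begin{enumerate}
\item[(a)] The action $\hi(z)$ dominates $x$.
\item[(b)] If $z$ is not integral, then $\mu(z)>|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $m$ iterations, and the numbers in each linear program come
from the input and from $x'$. The first program has the solution $x'$, and each
later one has the preceding $z$ as a solution. Thus all programs are feasible.
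Writing $R=R(x')$, we get
\[
  g(\hi(z))\ge g(z)\ge g(x')\ge g(x)+R .
\]
For $c\in A$ we have $a_c(\hi(z))\ge a_c(z)\ge a_c(x)$. Now let $c$ be an
opponent that was removed when the current vertex was $z'$. Supports only
shrink, so
\[
  a_c(\hi(z))\ge a_c(\lo(z'))=a_c(z')-\rho_c(z')\ge a_c(x)-R .
\]
Adding the bounds on $g$ and $a_c$ proves (a).

If $A=\emptyset$, then (b) says that $\mu(z)>0$, which holds for every
non-integral $z$. Otherwise, the stopping condition, \eqref{eq:risk}, and
$R(z)\le R$ give $|A|R<\sum_{c\in A}\rho_c(z)\le R\mu(z)$. This forces $R>0$ and
$\mu(z)>|A|$.
\end{proof}

We can now carry out the first step.

\begin{proposition}\label{prop:two}
Let $P>0$, and let $x$ be a fractional action whose support contains only
options of price at most $P$. In polynomial time we can find an integral action
within this support that dominates $x$ and costs less than $\Pi(x)+2P$.
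\end{proposition}

\begin{proof}
Compute $x'$ by Lemma~\ref{lem:reserve}, so that $\Pi(x')\le\Pi(x)+P$. If $x'$
is integral, return it. Otherwise run \textsc{Relax} with the single constraint
$\Pi(z)\le\Pi(x')$ as $Q$, and return $\hi(z)$. This action dominates $x$ by
Lemma~\ref{lem:relax}(a). It remains to show that $\Pi(\hi(z))<\Pi(z)+P$, which
is clear if $z$ is integral.

Suppose that $z$ has $F\ge1$ fractional voters. Apart from nonnegativity, the
last linear program has one equation per voter and $|A|+1$ further constraints.
As $z$ is a vertex,
\[
  F\le\sum_i\bigl(|\supp(z^i)|-1\bigr)\le|A|+1 .
\]
By Lemma~\ref{lem:relax}(b), we have $F>\mu(z)>|A|$. Hence $F=|A|+1$, and every
fractional voter has exactly two options in her support. The total probability
on the lower of these options is $F-\mu(z)<1$. Moving it to the higher options
costs less than $P$.
\end{proof}

The constant $2$ in Proposition~\ref{prop:two} is best possible. Take $n$
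voters, each of whom sells, at price $1$, a single shift that takes one point
from a different opponent. Let $x$ buy each shift with probability slightly
above $\frac{n-1}{n+1}$. Then $f_c(x)>n-1$ for each of these opponents, so an
integral action that dominates $x$ must buy all $n$ shifts. On the other hand,
$\Pi(x)$ is close to $n-2+\frac2{n+1}$. To save one payment, we need a
fractional action with more structure.

\begin{proposition}\label{prop:one}
Suppose that the voters are partitioned into groups $\Gamma_1,\dots,\Gamma_K$,
and that each voter has two options, low and high. Let $x$ be a fractional
action in which the probabilities of the high options sum to $1$ in every group.
In polynomial time we can find an integral action that dominates $x$, uses at
least one high option in every group, and uses at most $K+1$ high options in
total.
\end{proposition}

\begin{proof}
Compute $x'$ by Lemma~\ref{lem:reserve}. If $x'$ is integral, it has the
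required properties. Otherwise, writing $y_i$ for the probability of the high
option of voter $i$, we see that $x'$ satisfies
\[
  Q:\qquad \sum_{i\in\Gamma_h}y_i\ge1\quad(h\in[K]),\qquad\sum_iy_i=K+1 .
\]
Run \textsc{Relax} with these constraints. By Lemma~\ref{lem:relax}(a), it
suffices to prove that the resulting $z$ is integral. From now on, $y$ refers to
$z$.

Partition the voters into \emph{blocks}. Each group whose constraint is tight is
a block, and all the other groups together form one more block. The sum of $y$
over any block is an integer. Moreover, the left-hand side of each tight
constraint of $Q$ is a sum of block sums.

Suppose that there are $F\ge1$ fractional voters, and that they occupy $\beta$
blocks. Since $z$ is a vertex, the tight constraints have rank $F$ when
restricted to the fractional variables. Hence $F\le|A|+\beta$. If a block
contains $F'\ge1$ fractional voters, then their values $y_i$ sum to an integer
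smaller than $F'$, that is, to at most $F'-1$. Summing over the blocks, we get
$\mu(z)\le F-\beta\le|A|$. This contradicts Lemma~\ref{lem:relax}(b).
\end{proof}

It remains to combine the two propositions. The difficulty is that one voter may
offer both cheap and expensive shifts. We handle it with a second, lower price
threshold $\tau/q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the setup of Section~\ref{sec:prelim}. For each large voter $i$, let
$b_i$ be $\pi^i(t_i)$ rounded up to a multiple of $\tau/q$. Then $b_i\le B$ and
$\sigma^i(b_i)\ge t_i$. Let $i_1,\dots,i_K$ be the large voters that are not
heavy, so that $K<q$. Let $\Lambda$ be the total amount that $\vt$ pays to the
voters that are not large.

\emph{Guesses.} Fewer than $q^2$ voters are paid more than $\tau/q$ by $\vt$.
Guess a coloring that is injective on them. Guess also the set $H$, the number
$K$, the colors of $i_1,\dots,i_K$, and the rounded prices of all large voters.
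The identities of $i_1,\dots,i_K$ are not guessed. Together with $B$, this gives
$O_\eps(n^k)\cdot\poly(L,\log n)$ possibilities.

Let $\Gamma_h$ be the color class of $i_h$. The sets
$H,\Gamma_1,\dots,\Gamma_K$ are pairwise disjoint, and $\vt$ pays at most
$\tau/q$ to each voter in $\Gamma_h\setminus\{i_h\}$.

\emph{The linear program.} Give the voters the following options.
\begin{itemize}
\item A voter $i\in H$ has the single option $\sigma^i(b_i)$.
\item A voter $i\in\Gamma_h$ has as \emph{low} options all shifts of price at
most $\tau/q$. Above them she has a separate \emph{high} option, namely the
shift $\sigma^i(b_{i_h})$.
\item Every other voter has as low options all shifts of price at most $\tau$.
\end{itemize}
Let $y_i$ be the probability of the high option of voter $i$, with $y_i=0$ if
she has none. Find a fractional action $x$ that minimizes the expected total
price of the low options, subject to $f_c(x)\ge d_c$ for all $c\ne p$ and
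$\sum_{i\in\Gamma_h}y_i=1$ for all $h\in[K]$. Raising each large voter $i$ in
$\vt$ to $\sigma^i(b_i)$ gives a feasible solution. Hence the minimum is at most
$\Lambda$.

\emph{Rounding the low options.} For each $i\notin H$ with $y_i<1$, condition
$x^i$ on choosing a low option, and multiply the prices, gains, and losses of
$i$ by $1-y_i$. Apply Proposition~\ref{prop:two} to these voters with $P=\tau$.
We obtain low options $s_i$, and we put $s_i=0$ if $y_i=1$. Let $\tilde x$ arise
from $x$ by moving all of each voter's probability on low options to $s_i$. Then
$\tilde x$ dominates $x$, and
$\sum_{i\notin H}(1-y_i)\pi^i(s_i)\le\Lambda+2\tau$. If $y_i>0$, then
$\pi^i(s_i)\le\tau/q$. Since $\sum_iy_i=K<q$, it follows that
\[
  \sum_{i\notin H}\pi^i(s_i)\le\Lambda+2\tau+K\tau/q\le\Lambda+3\tau .
\]

\emph{Rounding the high options.} In $\tilde x$, only voters in the groups can
be fractional, and each of them chooses between $s_i$ and her high option. Apply
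Proposition~\ref{prop:one} to these voters. The resulting shift-action dominates
$\tilde x$, so it is successful. It buys one high option from each group, and at
most one more. The additional one costs at most $\theta\,\opt+\tau/q$, because
no $i_h$ is heavy. The total cost is therefore at most
\[
  \sum_{i\text{ large}}b_i+\Bigl(\theta\,\opt+\frac{\tau}{q}\Bigr)+\Lambda+3\tau .
\]
The first sum is at most $\opt-\Lambda+\tau$. So the cost is at most
$(1+\theta)\opt+5\tau$, which is at most $(1+\eps)\opt$ by~\eqref{eq:tau}. Each
run solves at most $2m+1$ linear programs of size $O_\eps(1)\cdot\poly(|I|)$,
which gives the claimed running time.
\end{proof}

The constant hidden in $O_\eps$ is large. Proposition~\ref{prop:two} alone gives
an additive guarantee, as well as a scheme with no such constant.

\begin{corollary}\label{cor:additive}
There is a polynomial-time algorithm that finds a successful shift-action of
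cost less than $\opt+2P$, where $P$ is the largest payment to a single voter in
any given optimal shift-action. Consequently, the ratio $1+\eps$ can be achieved
in time $(nm)^{\lfloor2/\eps\rfloor}\poly(|I|)$, uniformly in $\eps$.
\end{corollary}

\begin{proof}
Guess $P$ among the prices in the input, and delete all more expensive shifts.
Find a cheapest fractional action $x$ with $f_c(x)\ge d_c$ for all $c\ne p$. It
costs at most $\opt$, and we round it by Proposition~\ref{prop:two}.

For the second claim, guess and perform the $\lfloor2/\eps\rfloor$ most
expensive shifts of an optimal action. The rest of that action is optimal for
the remaining instance, and it pays each voter at most
$\opt/(\lfloor2/\eps\rfloor+1)\le\eps\,\opt/2$. Now apply the first claim.
\end{proof}

For example, if every positive shift has price $1$, then the algorithm bribes at
most $\opt+1$ voters.

\section{Equivalence with Set Cover}\label{sec:equiv}

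In $k$-\textsc{set-cover} we are given $k$ lists, each containing at most $N$
subsets of a universe of size $D$. We must pick one set from each list so that
the universe is covered, or report that this is impossible. In this section the
degree of a polynomial may depend on $k$ and $\eps$.

\begin{theorem}\label{thm:equiv}
Let $k\ge1$ be an integer, let $\frac1{k+1}<\eps<\frac1k$, and let $\xi\ge1$.
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $k$-\textsc{set-cover} can be solved in time $N^\xi\,\poly(D,\log N)$.
\item[(ii)] Unweighted \textsc{shift-bribery}, with the scoring vector given as
input, can be approximated within $1+\eps$ in time $n^\xi\,\poly(m,L,\log n)$.
\item[(iii)] Statement (ii) holds for the Borda rule when each voter charges the
same price for all of her positive shifts.
\end{enumerate}
\end{theorem}

The main work is to derive (ii) from (i). The algorithm of
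Section~\ref{sec:scoring} does not help here, because it solves a new linear
program for each choice of the heavy voters. Instead, we prepare a short list of
actions for the other voters \emph{before} the heavy voters are known.

We pass through an intermediate problem. In $k$-\textsc{vector-cover} we are
given $k$ lists of integer vectors and a target vector. We must pick one vector
from each list so that their sum is at least the target, or report that this is
impossible.

\begin{proposition}\label{prop:oracle}
Fix $\eps\in(0,1]$ and let $k=\lfloor1/\eps\rfloor$. For arbitrary scoring
vectors, \textsc{shift-bribery} can be approximated within $1+\eps$ in time
$n\cdot\poly(m,L,\log n)$, given the solutions to $\poly(m,L,\log n)$ instances
of $k$-\textsc{vector-cover}. In these instances each list has at most $n$
vectors, all of the form $f^i(j)-f^i(j')$ with $j\ge j'$.
\end{proposition}

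We need two lemmas. We keep the setup of Section~\ref{sec:prelim}, including the
optimal action $\vt$, and we call a shift \emph{cheap} if its price is at most
$\tau$. The first lemma finds a base action that is almost paid for by $\vt$,
and that yields a surplus of points comparable to the value of any cheap shift
beyond it.

\begin{lemma}\label{lem:base}
Given $B$, we can compute in time $n\cdot\poly(m,L,\log n)$ a list of $q+2k+4$
actions that consist of cheap shifts, with the following property. For some
$\vs$ on the list and some $\lambda\ge0$, the action $\vt'=\max(\vs,\vt)$
satisfies
\begin{enumerate}
\item[(a)] $\Pi(\vt')\le\opt+(2k+4)\tau$;
\item[(b)] $g(\vt')\ge g(\vt)+(2k+2)\lambda\tau$;
\item[(c)] $g^i(j)-g^i(s_i)\le\lambda\pi^i(j)$ for every voter $i$ and every
cheap shift $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each voter $i$, take the upper concave envelope of the points
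$(\pi^i(j),g^i(j))$ with $j$ cheap. It leads from the shift $\sigma^i(0)$ to the
shift $\sigma^i(\tau)$ along segments whose slopes are nonnegative and
nonincreasing. Start from the action $(\sigma^i(0))_i$, and traverse the
segments of all voters in order of nonincreasing slope, keeping each voter's
segments in their own order. This gives an increasing chain of actions in which
each step raises the cost by at most $\tau$.

For every member $\vs$ of the chain there is a $\lambda\ge0$ such that
\begin{equation}\label{eq:lagr}
  s_i\text{ maximizes }g^i(j)-\lambda\pi^i(j)\text{ over the cheap shifts }j,
  \text{ for all }i .
\end{equation}
For the last member we take $\lambda=0$. For any other member we take the slope
of the next segment. Property (c) follows from~\eqref{eq:lagr}.

For $\ell=0,\dots,q+2k+3$, let $\vs^\ell$ be the last member of the chain that
costs at most $\ell\tau$. These actions form our list. Either $\vs^\ell$ ends
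the chain, or it costs more than $(\ell-1)\tau$. Define
\[
  e(\vs)=\Pi(\max(\vs,\vt))-\opt=\sum_{i:\,s_i>t_i}\bigl(\pi^i(s_i)-\pi^i(t_i)\bigr).
\]
Then $e(\vs^0)=0$, and
$e(\vs^{\ell+1})-e(\vs^\ell)\le\Pi(\vs^{\ell+1})-\Pi(\vs^\ell)\le2\tau$.

Let $\vs$ be the first action on the list that ends the chain or has
$e(\vs)\ge(2k+2)\tau$. Such an action exists because $\opt\le q\tau$. It has
$e(\vs)\le(2k+4)\tau$, which is (a). If $s_i>t_i$, then $t_i$ is cheap,
so~\eqref{eq:lagr} gives $g(\vt')-g(\vt)\ge\lambda e(\vs)$. Since $\lambda=0$ or
$e(\vs)\ge(2k+2)\tau$, we obtain (b).
\end{proof}

The second lemma is a standard construction of an approximate Pareto set;
compare~\cite{PY}. A \emph{selection} consists of one option for each voter.

\begin{lemma}\label{lem:pareto}
Suppose that each of at most $n$ voters has at most $m$ options. Each option has
a price and a constant number of nonnegative integer profits, all with at most
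$L$ bits. In time $n\cdot\poly(m,L,\log n)$ we can compute $\poly(L,\log n)$
selections with the following property. For every selection $\vr$, one of them
costs no more than $\vr$ and earns at least $1-\frac1{2q}$ times as much as
$\vr$ in each kind of profit.
\end{lemma}

\begin{proof}
Place the voters at the leaves of a binary tree with $h=O(\log n)$ levels, and
let $\eta=1/(2qh)$. Put two profit vectors in the same \emph{cell} if in each
coordinate they are both zero, or both lie in the same interval
$[(1+\eta)^j,(1+\eta)^{j+1})$. There are $\poly(L,\log n)$ relevant cells.

At a leaf, keep a cheapest option in each cell. At an inner node, combine all
pairs of selections kept at its children, and keep a cheapest combination in
each cell. Combinations are stored as pairs of pointers. By induction, any
selection for a subtree with $h'$ levels is matched by a kept one that costs no
more and earns at least $(1+\eta)^{-h'}$ times as much in each coordinate. At
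the root this factor is at least $1-\eta h=1-\frac1{2q}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
If $n<q$, we try all shift-actions. Assume $n\ge q$.

\emph{The algorithm.} Guess the action $\vs$ of Lemma~\ref{lem:base}. The
corresponding $\lambda$ and $\vt'$ appear only in the analysis. Note that
$t'_i=t_i$ for large voters, and that $t'_i$ is cheap for all other voters. For
$j\ge s_i$, write $\hat g^i(j)=g^i(j)-g^i(s_i)$, and define $\hat a$ and
$\hat f$ in the same way. Proceed as follows.
\begin{enumerate}
\item Guess the least multiple $P$ of $\tau$ with $P\ge\theta\,\opt$. Sort the
voters by nonincreasing $\gamma_i=\hat g^i(\sigma^i(P))$. Guess the first voter
$i_0$ in this order who is not large; she is among the first $q$. Let $W$ be the
set of voters before her, and guess $t_i$ for every $i\in W$. Put
$U=[n]\setminus(W\cup\{i_0\})$ and $H'=H\cap U$.

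\item Guess a coloring that is injective on the large voters. Guess $|H'|$. For
each voter in $H'$, guess her color and her payment in $\vt$, rounded up to a
multiple of $\tau$. Denote the corresponding color classes within $U$ by
$\Gamma_1,\dots,\Gamma_{|H'|}$, and the rounded payments by
$b_1,\dots,b_{|H'|}$.

\item Guess a set $X$ of at most $2q$ opponents, to be specified below. Allow
each $i\in U$ the shifts $j\ge s_i$ of price at most $P$, but allow only the
cheap ones among them if $i$ lies in some $\Gamma_h$. Apply
Lemma~\ref{lem:pareto} to $U$, with the profits $\hat g$ and $\hat a_c$ for
$c\in X$. Guess one of the resulting selections, $\vu$. Let $\vw$ be the action
that equals $\vt$ on $W$, equals $\sigma^{i_0}(P)$ at $i_0$, and equals $\vu$ on
$U$.

\item Solve the instance of $k$-\textsc{vector-cover} whose target is
$d-f(\vw)$, and whose $h$-th list consists of the vectors
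$f^i(\sigma^i(b_h))-f^i(w_i)$ for $i\in\Gamma_h$. If $|H'|<k$, each remaining
list contains only the zero vector. Starting from $\vw$, raise the voter chosen
from the $h$-th list to $\sigma^i(b_h)$, for each $h$, and output the result.
\end{enumerate}
There are $\poly(m,L,\log n)$ combinations of guesses. Apart from solving the
instance in Step~4, each takes time $n\cdot\poly(m,L,\log n)$. In Step~4 we have
$\sigma^i(b_h)\ge w_i$, because $w_i$ is cheap and $b_h>\tau$. The sets
$\Gamma_h$ are disjoint, so any solution found in Step~4 gives a successful
action of cost at most $\Pi(\vw)+\sum_hb_h$. We must show that a solution
exists, and bound this cost.

\emph{The choice of $X$ and $\vu$.} Let $\vr$ be the selection on $U$ that
equals $\vs$ on $H'$ and $\vt'$ on $U\setminus H'$. It uses only allowed shifts.
Indeed, $\vt'$ pays at most $P$ to each voter outside $H$, and the only large
voter in $\Gamma_h$ belongs to $H'$.

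Put $\gamma=\gamma_{i_0}$ and $S=\gamma+\lambda\tau$. Each large voter
$i\in U\setminus H'$ contributes at most $\gamma_i\le\gamma$ to $\hat g(\vr)$. A
voter $i$ who is not large contributes nothing if $t_i\le s_i$, and otherwise
she contributes at most $\lambda\pi^i(t_i)$, by Lemma~\ref{lem:base}(c). Hence
\[
  \sum_{c\ne p}\hat a_c(\vr)=\hat g(\vr)\le q\gamma+\lambda\,\opt\le qS .
\]
Thus the set $X=\{c:\hat a_c(\vr)>S/2\}$ has at most $2q$ elements. Let $\vu$ be
the selection that Lemma~\ref{lem:pareto} provides for $\vr$. Then
$\hat g(\vu)\ge\hat g(\vr)-S/2$, and $\hat a_c(\vu)\ge\hat a_c(\vr)-S/2$ for all
$c\in X$. The latter bound also holds for $c\notin X$, where its right-hand side
is not positive. Therefore
\begin{equation}\label{eq:pareto}
  \hat f_c(\vu)\ge\hat f_c(\vr)-S\qquad\text{for all }c\ne p .
\end{equation}

\emph{Step 4 has a solution.} Choose the voters of $H'$ from their lists, and
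let $\vw'$ be the resulting action. Fix an opponent $c$. We compare the
contributions to $f_c(\vw')$ and $f_c(\vt')$.
\begin{itemize}
\item On $W\cup H'$ we have $\vw'\ge\vt'$, so nothing is lost.
\item The shift $t'_{i_0}$ is cheap, so $w'_{i_0}\ge t'_{i_0}$ and
$\hat g^{i_0}(t'_{i_0})\le\lambda\tau$. Hence voter $i_0$ contributes at least
$\gamma-\lambda\tau$ more in $\vw'$ than in $\vt'$.
\item For $i\in H'$ the shift $u_i$ is cheap, so
$\hat f^i_c(u_i)\le2\hat g^i(u_i)\le2\lambda\tau$. By~\eqref{eq:pareto}, the
voters in $U\setminus H'$ together contribute at most $S+2k\lambda\tau$ less in
$\vw'$ than in $\vt'$.
\end{itemize}
Together with Lemma~\ref{lem:base}(b) and $\vt'\ge\vt$, this gives
\[
  f_c(\vw')\ge f_c(\vt)+(2k+2)\lambda\tau+(\gamma-\lambda\tau)-(S+2k\lambda\tau)
  =f_c(\vt)\ge d_c .
\]

\emph{The cost.} Let $T=\sum_{i\in H'}\pi^i(t_i)$. The selection $\vu$ costs no
more than $\vr$, and $\vr$ pays at most $\tau$ to each voter in $H'$. Hence
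$\Pi(\vw)\le\Pi(\vt')-T+P+k\tau$. We also have $\sum_hb_h\le T+k\tau$ and
$P\le\theta\,\opt+\tau$. By Lemma~\ref{lem:base}(a) and~\eqref{eq:tau}, the
output costs at most $(1+\theta)\opt+(4k+5)\tau\le(1+\eps)\opt$.
\end{proof}

We can now prove the equivalence. Its last part is a set cover reduction in the
style of Bredereck et al.~\cite{BCFNN}, from whom we take the pairs of votes
that adjust the scores.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Clearly (ii) implies (iii).

\emph{(i) implies (ii).} Consider an instance of $k$-\textsc{vector-cover}
produced by Proposition~\ref{prop:oracle}. All voters use the same vector
$\alpha$. So every entry of a listed vector is a difference of two entries of
$\alpha$, plus either $0$ or some $\alpha_l-\alpha_{l+1}$. These entries thus
come from a set of at most $m^3$ values.

Create an element $(c,v_1,\dots,v_k)$ for every opponent $c$ and all values
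$v_1,\dots,v_k$ from this set whose sum is below the target for $c$. Replace
each vector in the $h$-th list by the set of those elements $(c,v_1,\dots,v_k)$
for which its $c$-th entry differs from $v_h$. A choice of $k$ vectors leaves an
element uncovered if and only if it misses the target in some coordinate. We
have obtained an equivalent instance of $k$-\textsc{set-cover} with $N\le n$ and
$D\le m^{3k+1}$, and (ii) follows.

\emph{(iii) implies (i).} Take an instance of $k$-\textsc{set-cover}. For each
$h\in[k]$, add a new element to the universe and to all sets in the $h$-th list.
Now any cover by at most $k$ sets takes exactly one set from each list. Let $D$
denote the new size of the universe.

The candidates are $p$, the $D$ elements, and $D$ fillers, one of which is
called $z$. The votes are as follows.
\begin{itemize}
\item For each set $Y$, a \emph{set voter} ranks the elements of $Y$ first, then
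$D-|Y|$ fillers, then $p$, and then everyone else. A second voter has the
reverse ranking.
\item For each element $c$, there are $kD+1$ pairs of votes $c\succ z\succ O$
and $O^{\mathrm{rev}}\succ c\succ z$. Here $O$ is an ordering of the remaining
candidates, and $O^{\mathrm{rev}}$ is its reverse.
\end{itemize}
Every positive shift costs $1$ for a set voter and $k+1$ for any other voter.

Under Borda, a pair of the first kind gives every candidate $m-1$ points. A pair
of the second kind gives $m$ points to $c$, $m-2$ points to $z$, and $m-1$
points to everyone else. Thus each element leads $p$ by exactly $kD+1$ points,
and no filler leads $p$.

Given a cover, move $p$ to the top in the $k$ corresponding votes. Then $p$
gains $kD$ points and each element loses at least one, so $\opt\le k$.
Conversely, an action of cost at most $k$ changes the votes of at most $k$ set
voters and nobody else, and gains at most $kD$ points. If it is successful, then
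every element loses a point, so the corresponding sets form a cover.

Since $(1+\eps)k<k+1$, a $(1+\eps)$-approximation algorithm finds a cover
whenever one exists. The election has $m=2D+1$ candidates and $O(N+D^2)$ voters,
so (i) follows.
\end{proof}

Solving $k$-\textsc{vector-cover} by exhaustive search gives the following
consequence of Proposition~\ref{prop:oracle}, which also covers weighted voters.

\begin{corollary}\label{cor:linear}
For every fixed $\eps\in(0,1]$ and arbitrary scoring vectors,
\textsc{shift-bribery} can be approximated within $1+\eps$ in time
$n^{\lfloor1/\eps\rfloor}\poly(m,L,\log n)$. In particular, every fixed ratio
above $3/2$ can be achieved in time $n\cdot\poly(m,L,\log n)$.
\end{corollary}

We remark that the Borda construction above has polynomial size even if $k$ is
part of the input, in which case the set cover problem is NP-hard. When a cover
exists, an optimal action costs $k$ and pays each voter at most $1$. Therefore,
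unless $\mathrm{P}=\mathrm{NP}$, the bound $\opt+2P$ in
Corollary~\ref{cor:additive} cannot be replaced by $\opt+\kappa P$ for any
$\kappa<1$.

\section{Conclusions}

We have reduced the exponent of the approximation scheme for shift bribery under
scoring rules from $O(1/\eps^2)$ to $1/\eps+O(1)$. For unweighted voters, we
have shown that the best exponent of $n$ equals that of
$\lfloor1/\eps\rfloor$-\textsc{set-cover} whenever $1/\eps$ is not an integer.

Three questions remain open. First, for $\eps=1/k$ with $k\ge2$, our reductions
only place the exponent between those of $(k-1)$-\textsc{set-cover} and
$k$-\textsc{set-cover}. Second, we do not know whether cost $\opt+P$ can be
guaranteed in polynomial time; the best coefficient of $P$ lies between $1$
and~$2$. Third, the exponent of $m$ in Proposition~\ref{prop:oracle} depends on
$\eps$, unlike the one in Theorem~\ref{thm:main}. Removing this dependence would
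let faster covering algorithms help in elections with as many candidates as
voters.

\begin{thebibliography}{99}

\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding. \emph{Journal of the ACM}, 42(4), 1995.

\bibitem{BF} J.~Beck and T.~Fiala.
``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 3(1), 1981.

\bibitem{BCFNN} R.~Bredereck, J.~Chen, P.~Faliszewski, A.~Nichterlein, and
R.~Niedermeier. Prices matter for the parameterized complexity of shift bribery.
\emph{Information and Computation}, 251, 2016. arXiv:1502.01253.

\bibitem{BKW} K.~Bringmann, A.~Kulik, and K.~W\k{e}grzycki.
Fine-grained complexity of approximating vector knapsack: A faster algorithm and
equivalence with $k$-SUM in 2D. arXiv:2608.27600, 2026.

\bibitem{EF} E.~Elkind and P.~Faliszewski.
Approximation algorithms for campaign management. In \emph{Proceedings of WINE},
2010. arXiv:1004.0334.

\bibitem{EFS} E.~Elkind, P.~Faliszewski, and A.~Slinko.
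Swap bribery. In \emph{Proceedings of SAGT}, 2009. arXiv:0905.3885.

\bibitem{FMS} P.~Faliszewski, P.~Manurangsi, and K.~Sornat.
Approximation and hardness of Shift-Bribery. \emph{Artificial Intelligence},
298:103520, 2021. arXiv:1908.10562.

\bibitem{FC} A.~Frieze and M.~Clarke.
Approximation algorithms for the $m$-dimensional 0--1 knapsack problem:
Worst-case and probabilistic analyses. \emph{European Journal of Operational
Research}, 15(1), 1984.

\bibitem{KLS} T.~Kir\'aly, L.~C.~Lau, and M.~Singh.
Degree bounded matroids and submodular flows. \emph{Combinatorica}, 32(6), 2012.

\bibitem{NSS} M.~Naor, L.~Schulman, and A.~Srinivasan.
Splitters and near-optimal derandomization. In \emph{Proceedings of FOCS}, 1995.

\bibitem{PY} C.~Papadimitriou and M.~Yannakakis.
On the approximability of trade-offs and optimal access of web sources.
In \emph{Proceedings of FOCS}, 2000.

\bibitem{PW} M.~P\u{a}tra\c{s}cu and R.~Williams.
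On the possibility of faster SAT algorithms. In \emph{Proceedings of SODA}, 2010.

\end{thebibliography}

\appendix
\section{The single-pass algorithm is a 2-approximation}

Let $M$ be the cost of moving $p$ to the top of every vote. Elkind and
Faliszewski~\cite[Appendix~A]{EF} consider the following algorithm
$\mathcal G$. For $\ell=0,\dots,M$, it computes an action $\vs^\ell$ that
maximizes $g$ among the actions of cost at most $\ell$, and it returns the first
successful one. They ask whether $\mathcal G$ has approximation ratio~$2$.

\begin{theorem}
However ties are broken, $\mathcal G$ returns an action of cost at most
$2\,\opt$.
\end{theorem}

\begin{proof}
The action $\vs^M$ attains the largest possible gain in every vote. It therefore
produces the same scores as moving $p$ to the top everywhere, and is successful.
So we may assume that $2\,\opt<M$.

Let $\vt$ be optimal. For $\vu\le\vt$, put $\ell(\vu)=2\,\opt-\Pi(\vu)$. Call
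$\vu$ \emph{good} if
\[
  g\bigl(\vs^{\ell(\vu)}\bigr)\ge2g(\vt)-g(\vu).
\]
The action $\vt$ itself is good. Let $\vu$ be a minimal good action, and let
$\vs=\vs^{\ell(\vu)}$.

Suppose that $s_i<u_i$ for some $i$. Exchange these two entries, obtaining $\vs'$
and $\vu'$. This preserves the sum of the two costs and the sum of the two
gains. Hence $\Pi(\vs')\le\ell(\vu')$ and $g(\vs')\ge2g(\vt)-g(\vu')$. It follows
that $\vu'$ is good, which contradicts the minimality of $\vu$.

Thus $\vs\ge\vu$. For every opponent $c$ we obtain
$a_c(\vs)\ge a_c(\vu)\ge a_c(\vt)-(g(\vt)-g(\vu))$. Adding the inequality
$g(\vs)\ge2g(\vt)-g(\vu)$ gives $f_c(\vs)\ge f_c(\vt)$. So $\vs$ is successful,
and $\mathcal G$ stops at a budget of at most $\ell(\vu)\le2\,\opt$.
\end{proof}

\end{document}
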